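\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Icosahedral solutions with any number of poles]
{The icosahedral solutions to the Garnier systems and their Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch found that Painlev\'e VI has $52$ icosahedral solutions, and tabulated their degrees and nonlinear monodromy groups. We extend this table from four poles to any number $n$ of poles.

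There are $75$ classes of solutions with five essential poles and $(n+1)(n+2)(n+6)/6$ with $n\geqslant 6$. The main result determines the Galois group of every one of them. It is the commutator subgroup of an explicit wreath product, with three families of explicit enlargements and exactly six exceptions. Four of the exceptions have the Hessian group of order $216$, and two have the simple group $\PSp_4(3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sn:intro}

The Schlesinger equations prescribe how the residues of a Fuchsian system
\[
\frac{d}{dz}-\sum_{i=1}^n\frac{A_i}{z-t_i},\qquad A_i\in\mathfrak{sl}_2(\IC),\quad \sum A_i=0,
\]
must vary with the poles if its monodromy is to stay constant. They reduce to Painlev\'e VI when $n=4$, and to the Garnier system in $n-3$ variables in general. The monodromy is a tuple $(M_1,\dots,M_n)$ in $\SL_2(\IC)$ with $M_1\cdots M_n=1$, taken up to conjugation, and the branches of a solution correspond to the orbit of this tuple under the pure braid group. The size of the orbit is the \emph{degree} of the solution. The permutation group $G$ induced on the orbit is the \emph{nonlinear monodromy group}; for an algebraic solution it is the Galois group over the function field of the moduli space of pole positions. As in \cite{B}, we work entirely on this side of the Riemann--Hilbert correspondence (see \cite{Cou} for the dictionary when $n>4$).

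A solution is \emph{icosahedral} if the $M_i$ generate the binary icosahedral group $\Ga$. Two solutions are \emph{equivalent} if their tuples are related by braids and by negating an even number of entries. Boalch \cite{B} proved that for $n=4$ there are $52$ classes of icosahedral solutions, and that these are also the classes under Okamoto's transformations. Ten of them have a scalar $M_i$ and really have three poles. From now on we assume that no $M_i$ is scalar.

Let $a,b,c,d$ be the classes in $A_5=\Ga/\pm$ of the rotations by $\frac12,\frac13,\frac15,\frac25$ of a turn. Suppose they occur $\alpha,\beta,\gamma,\delta$ times among the $M_i$, and put $r=\gamma+\delta$. If $\alpha=0$ then exactly one of $\pm M_i$ has odd order, and the product of these odd order elements is a \emph{sign} $\eps=\pm1$ (the lifting invariant of Fried and Serre). The \emph{type} of the tuple is the monomial $a^\alpha b^\beta c^\gamma d^\delta$, with the sign attached as a subscript when $\alpha=0$. The outer automorphism $\varphi$ of $\Ga$ swaps $c$ and $d$, and takes each type to its \emph{sibling}. Given conjugacy classes $\cC_1,\dots,\cC_n$ of $\Ga$, which determine a type, put
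\[
X=\{(M_1,\dots,M_n)\mid M_i\in\cC_i,\ M_1\cdots M_n=1,\ \langle M_1,\dots,M_n\rangle=\Ga\}/\Ga .
\]

\begin{thmA}[Classification]
Let $n\geqslant5$. The set $X$ is empty for the types $c^5_+$ and $d^5_+$, and for every other type it is a single pure braid orbit. Thus there are exactly $75$ classes of icosahedral solutions if $n=5$, and $(n+1)(n+2)(n+6)/6$ if $n\geqslant6$. Their degrees are given by \eqref{eq:deg1} and \eqref{eq:deg2} below.
\end{thmA}

If scalar entries are allowed, as in \cite{B}, the numbers of classes for $n=4,5,6$ are therefore $52$, $127$, $239$.

Our main concern is the group $G$. It commutes with the group $\Si$ of even sign changes of the entries in class $a$, and also with $\varphi$ if $r=0$. Put $Z=\Si$ if $r>0$ and $Z=\Si\times\langle\varphi\rangle$ if $r=0$. This is an elementary abelian $2$-group acting freely on $X$. With $Y=X/Z$ and $N=|Y|$ we thus have $G\subset Z\wr S_N$. The commutator subgroup $D$ of this wreath product is the kernel of
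\[
\psi:Z\wr S_N\to Z\times\{\pm1\},\qquad (z_1,\dots,z_N;\pi)\mapsto(z_1\cdots z_N,\ \mathrm{sgn}\,\pi).
\]
Call the types $bc^4_+$, $c^4d_-$, $c^6_-$ and their three siblings \emph{exceptional}.

\begin{thmB}[Galois groups]
Consider an icosahedral solution with $n\geqslant5$ poles whose type is not exceptional. Then $G\supset D$. Moreover $G=D$ unless $n$ is even and the type is one of the following:
\begin{enumerate}
\item $a^{n-2}c^2$, $a^{n-2}cd$ or $a^{n-2}d^2$, when $\psi(G)=\{1\}\times\{\pm1\}$;
\item $a^{n-2}b^2$, when $\psi(G)=\langle\varphi\eta\rangle\times\{1\}$, where $\eta$ negates all the entries in class $a$;
\item $a^{n-1}b$, when $\psi(G)=\Si\times\{1\}$.
\end{enumerate}
In particular, if $\alpha\leqslant1$ and $r\geqslant1$ then $G$ is the alternating group on the branches.
\end{thmB}

\begin{thmC}[Exceptional solutions]
The solutions of types $bc^4_+$ and $c^4d_-$ have degrees $9$ and $12$, and for both of them $G$ is the Hessian group $3^2{:}\SL_2(3)$. The solution of type $c^6_-$ has degree $40$, and $G\cong\PSp_4(3)$. The same holds for their siblings.
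\end{thmC}

Let us compare this with earlier work. All the algebraic solutions of Painlev\'e VI were classified by Lisovyy and Tykhyy \cite{LT}. Finite orbits with $n=5$ were found by computer by Calligaris and Mazzocco \cite{CM} and by Tykhyy \cite{T}. For general $n$ the finite orbits with Zariski dense linear monodromy are known by Lam, Landesman and Litt \cite{LLL} and Bronstein and Maret \cite{BM}. The braid orbits on generating tuples of $A_5$ were classified by James, Magaard and Shpectorov \cite{JMS}, after Fried \cite{F} had treated $3$-cycles. The classification up to equivalence in Theorem A is essentially their theorem, and the degrees come from standard counting. We include a short proof because we need transitivity for \emph{pure} braids and for tuples in $\Ga$.

Theorems B and C are the new results. The closest earlier one is the theorem of Roberts and Venkatesh \cite{RV}. For any finite simple group they show that the class-preserving braids induce at least the alternating group on $Y$, provided that \emph{every} class present occurs sufficiently often; no threshold is given. Kuperberg and Samperton \cite{KS} refined this, again asymptotically, using commutator subgroups of wreath products such as $D$. For the icosahedral group Theorem B needs no hypothesis on the multiplicities, applies to the smaller group of pure braids, and gives the group exactly. Theorem C shows that its list of exceptions cannot be shortened.

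The heart of the proof is an induction on $n$ showing that $G$ is primitive on $Y$. It starts from Boalch's computed table for $n=4$ and uses no further machine computation. To pass from primitive to alternating groups we use a theorem of Burness and Guralnick \cite{BG}, which depends on the classification of finite simple groups.

The article is arranged as follows. Section \ref{sn:tuples} counts tuples, and Section \ref{sn:four} extracts what we need from \cite{B}. Section \ref{sn:trans} proves Theorem A. Section \ref{sn:prim} proves primitivity, Section \ref{sn:groups} deduces Theorem B, and Section \ref{sn:exc} proves Theorem C and tabulates the case $n=5$.

\section{Generating tuples}\label{sn:tuples}

Unless $\Ga$ is mentioned, the words ``order'', ``commute'' and ``generate'' will refer to images in $A_5$. A tuple generates $\Ga$ as soon as it generates $A_5$. Since $\Ga$ is its own normaliser in $\SL_2(\IC)$, conjugacy of generating tuples means the same in both groups.

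We use the following standard facts. The centraliser of a nontrivial element of $A_5$ is the unique Sylow subgroup containing it, so commuting is an equivalence relation on nontrivial elements. The proper nonabelian subgroups are the Sylow normalisers $A_4$, $S_3$, $D_5$. They are maximal, and are Frobenius groups with kernel the Sylow subgroup. A nonabelian subgroup has trivial centraliser in $\mathrm{Aut}(A_5)=S_5$, except that $S_3$ is centralised by one transposition. In $\Ga$ each class is closed under inversion, the class $a$ has a single lift, and the centraliser of a nonscalar element $u$ is $\pm\langle u\rangle$. The set $W=X/\Si$ is the set of conjugacy classes of generating tuples of the given type in $A_5$.

The braid group acts by $\sigma_i:(M_i,M_{i+1})\mapsto(M_iM_{i+1}M_i^{-1},M_i)$. The pure braid group is generated by the twists
\[
T_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad i<j,
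\]
and those not involving the first strand (or the last) already generate $G$. Using braids and sign changes we see that the permutation group $(G,X)$ depends only on the type. So we reorder the classes freely, and study any one $T_{ij}$ by turning it into $T_{12}$.

Call $(M_1,M_2)$ the \emph{left pair}, $(M_3,\dots,M_n)$ the \emph{tail}, and the class in $A_5$ of $u=M_1M_2$ the \emph{value} of the pair. We write $R$ for the list of classes of the tail. If $u\neq\pm1$ then $(u,M_3,\dots,M_n)$ is the \emph{merged} tuple. The sign of the pair is that of $(M_1,M_2,u^{-1})$. When all three signs are defined, the sign of a tuple is the product of those of its left pair and its merged tuple.

Table \ref{tab:pairs} lists the pairs with nontrivial value; its $A_5$ entries are the icosahedral part of Schwarz's list. Each entry is one conjugacy class of pairs in $A_5$, except that the entries $V$ (the four-group) and $A_4$ are two classes each. The signs of the $A_5$ entries can be read from \eqref{eq:deg2} with $n=3$.

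\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{pair}&a&b&c&d\\ \hline
aa&V&S_3&D_5&D_5\\
ab&S_3&A_4&A_5&A_5\\
ac&D_5&A_5&\text{none}&A_5\\
bb&A_4&\IZ/3\,(+),\ A_4\,(-)&A_5\,(-)&A_5\,(-)\\
bc&A_5&A_5\,(-)&A_5\,(-)&A_5\,(+)\\
cc&\text{none}&A_5\,(-)&A_5\,(-)&\IZ/5\,(+)\\
cd&A_5&A_5\,(+)&\IZ/5\,(+)&\IZ/5\,(+)\\ \hline
\end{array}
\]
\caption{The group generated by a pair of given value, and its sign (up to siblings).}\label{tab:pairs}
\end{table}

The twist $T_{12}$ conjugates the left pair by $u$. On $X$ this is the same as conjugating the tail by $u^{-1}$, which is the full twist on the strands $3,\dots,n$. The facts about centralisers give the following at once.

\begin{lem}\label{lem:twist}
The cycle of $T_{12}$ through a point of $X$ has length $1$ or $\mathrm{ord}(u)\in\{2,3,5\}$. In $W$ the point is fixed if the left pair or the tail is abelian, and otherwise its cycle has length $\mathrm{ord}(u)$. If the left pair is nonabelian and the tail generates $A_5$, the length is $\mathrm{ord}(u)$ in $Y$ too.\qed
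\end{lem}

Let $\tau,\tau'=(1\pm\sqrt5)/2$ and $\lambda=\tau^\gamma\tau'^\delta+\tau'^\gamma\tau^\delta$, and read $0^0$ as $1$.

\begin{lem}\label{lem:count}
If $\alpha\geqslant1$ then
\begin{multline}\label{eq:deg1}
\frac{|X|}{2^{\alpha-1}}=\frac{15^\alpha20^\beta12^r}{3600}
\left(1+\frac{0^\beta(-1)^\alpha\lambda}{3^{n-2}}+\frac{0^r(-1)^\beta}{5^{n-2}}\right)\\
-0^r\,\frac{3^\alpha(8^\beta+2(-4)^\beta)+9(-1)^\alpha0^\beta}{144}\\
-\frac{1+(-1)^\alpha}{4}\left(0^\beta5^{\alpha-2}2^r+0^r3^{\alpha-2}2^\beta-2\cdot0^{\beta+r}\right),
\end{multline}
and if $\alpha=0$ then
\begin{multline}\label{eq:deg2}
|X|=\frac{20^\beta12^r}{7200}\left(1+\frac{\eps(-1)^n\lambda}{2^{n-2}}+\frac{0^\beta\lambda}{3^{n-2}}
+\frac{(1+\eps)(-1)^r}{4^{n-2}}+\frac{0^r(-1)^n}{5^{n-2}}+\frac{0^\beta\eps}{6^{n-2}}\right)\\
-0^\beta\,\frac{(1+\eps)(2^n+2(-1)^n\lambda)}{100}\\
-0^r\,\frac{8^n+(2+4\eps)(-4)^n-2^{n+3}-16(1+\eps)(-1)^n}{288}.
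\end{multline}
\end{lem}

\begin{proof}
For $L\subset A_5$ let $h(L)$ be the number of tuples in $\prod\cC_i$ with product $1$ and image in $L$. Hall's M\"obius inversion \cite{H} gives
\[
60|X|=h(A_5)-5h(A_4)-6h(D_5)-10h(S_3)+20h(\IZ/3)+60h(\IZ/2).
\]
Each term is evaluated by Frobenius' character formula in the preimage of $L$. The first is $\frac1{120}\prod|\cC_i|\sum_\chi\chi(1)^{2-n}\prod\chi(\cC_i)$. On $1$, on $a$ and on the odd order lifts of $b,c,d$, the characters of $A_5$ take the values
\[
(1,1,1,1,1),\quad(3,-1,0,\tau,\tau'),\quad(4,0,1,-1,-1),\quad(5,1,-1,0,0),
\]
and the faithful characters of $\Ga$ take the values
\[
(2,0,-1,-\tau,-\tau'),\quad(4,0,1,-1,-1),\quad(6,0,0,1,1),
\]
up to exchanging $\tau$ and $\tau'$. This gives the first line of each formula. The remaining lines are the contributions of the proper subgroups.
\end{proof}

\begin{lem}\label{lem:empty}
For $n\geqslant4$ the set $X$ is empty exactly for the types
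\[
a^4,\quad b^4_-,\quad c^4_-,\quad bc^3_-,\quad c^3d_+,\quad c^5_+
\]
and their siblings.
\end{lem}

\begin{proof}
For $n=4$, and for the classes $c^5$, evaluate the formulas. Otherwise, by induction, it is enough to find a left pair whose merged type is not in the list. For $c^n$ and $d^n$ with $n\geqslant6$ take value $b$. In the other cases order the classes so that the left pair is not $cc$ or $dd$, and take value $a$, or value $b$ if $R=aaa$.
\end{proof}

We call a left pair (or its value) \emph{admissible} if $u\ne\pm1$ and the merged type is not empty, that is, if the pair can be completed by a generating tail.

\section{Four poles---wreath products}\label{sn:four}

We begin with a lemma that will be used for all $n$.

\begin{lem}\label{lem:wreath}
Let $Z$ be an elementary abelian $2$-group, let $N\geqslant5$, and let $G\subset Z\wr S_N$ be transitive on $X=Z\times\{1,\dots,N\}$. Suppose that the image of $G$ in $S_N$ contains $A_N$, and that $G$ is generated by elements which have fixed points in $X$. Then $G\supset D$.
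\end{lem}

\begin{proof}
Write $Z$ additively. The group $K=G\cap Z^N$ is an $A_N$-module. Applying $1+(12)(34)$ and then $1+(345)+(354)$ to $\kappa\in K$ gives $(\kappa_1+\kappa_2,\kappa_1+\kappa_2,0,\dots,0)$. So the subgroup $Z_1=\{z\mid(z,z,0,\dots,0)\in K\}$ contains all the sums $\kappa_i+\kappa_j$. If $Z_1=Z$ then $K$ contains all vectors with sum zero. The quotient of $G$ by these vectors is a subgroup of $Z\times S_N$ with commutator subgroup $A_N$, and so $G\supset D$.

Otherwise divide $X$ by a subgroup of index two in $Z$ containing $Z_1$. On the resulting $2N$ points $G$ induces a central extension of $A_N$ or $S_N$ by a group of order at most two. The last term $G_1$ of its derived series is $A_N$ or the nonsplit double cover of $A_N$. In either case the preimage of $A_{N-1}$ has no subgroup of index two, so $G_1$ has exactly two orbits on the $2N$ points. The group $G$ permutes these two orbits, and an element with a fixed point preserves both. This contradicts transitivity.
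\end{proof}

The last hypothesis holds if $G$ is generated by twists which each have cycles of two different prime lengths. Indeed such a twist is the product of its $2$-, $3$- and $5$-parts, and each part has a fixed point.

Rows 11--52 of \cite[Table 1]{B} list the $42$ classes with $n=4$ and no scalar entry. They give the degree, the classes in $A_5$, the group $G$ or its order, and the cycle types of $T_{12},T_{13},T_{23}$. We need the following consequences.

\begin{lem}\label{lem:four}
Let $n=4$ and $X\neq\emptyset$.
\begin{enumerate}
\item $G$ is transitive on $X$.
\item $G$ is primitive on $Y$ unless the type is $b^2cd_-$. For every type, the only block of $X$ that contains a cycle of $T_{12}$ of length $3$ or $5$ is $X$ itself.
\item Let $q$ be the order of $M_4$. Exclude the type $bc^2d_+$ if $q=3$, the type $bc^2d_-$ if $q=5$, and their siblings. Then at some point of $X$ either $M_1M_2$ does not have order $q$, or $M_1$ and $M_2$ commute in $\Ga$.
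\end{enumerate}
\end{lem}

\begin{proof}
(1) There are $42$ nonempty types, so they correspond to the $42$ rows. The degree in each row is the number $|X|$ given by Lemma \ref{lem:count}. In particular $b^2c^2_-$, $c^2d^2_-$, $bc^2d_+$, $bc^2d_-$, $bc^3_+$ and $b^2cd_-$ are rows 11, 13, 14, 22, 26 and 36, of degrees $2,2,3,6,9,12$.

(2) If $Z$ is trivial the table gives $G$ as the alternating or symmetric group on $X$, except in row 36. There the cycle types are $2^23^21^2$, $2\,5^2$ and $2\,5^2$. In a system of two, three or four blocks, an element of order five would preserve each block, so there would be two blocks of size six. This is impossible because $G$ is generated by elements with fixed points. So proper blocks have at most two points.

The rows with $Z\neq1$ are 28, 41 and 44--52. In them $N\in\{5,9,10,12,15\}$, and $|G|$ has the same odd part as $N!$. So the group induced on $Y$ contains a $3$-cycle and a cycle of prime length greater than $N/2$. It is therefore primitive and, by Jordan's theorem, contains $A_N$. Every cycle type in these rows involves two primes, so $G\supset D$ by Lemma \ref{lem:wreath}. The stabiliser in $D$ of a point $x$ is transitive on $X\setminus Zx$. Hence a proper block lies in one $Z$-orbit, which a cycle of length $3$ or $5$ cannot do.

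(3) If $M_1M_2$ always has order $q$ then all cycles of $T_{12}$ have length $1$ or $q$. Outside the excluded cases, the table allows this only in rows 11--13. In those rows, if the first two classes differ then the value $a$ occurs, while $q$ is odd. If they agree there is a point with $M_1=\pm M_2$, by Table \ref{tab:pairs}.
\end{proof}

\section{Transitivity}\label{sn:trans}

\begin{lem}\label{lem:tail}
If $n\geqslant5$, every pure braid orbit in $X$ contains a tuple whose tail generates $A_5$ and for which $M_1M_2\neq\pm1$.
\end{lem}

\begin{proof}
The twist $T_{23}$ replaces $M_3$ by $M_2M_3M_2^{-1}$ and leaves $M_4,\dots,M_n$ alone. We may conjugate it by any braid on the strands $3,\dots,n$. Such braids do not change the group $L$ generated by the tail, so we use them freely. Note that $M_2$ and $L$ generate $A_5$.

If $L$ lies in a Sylow subgroup then $M_2$ does not normalise that subgroup, so $T_{23}$ makes $L$ nonabelian. Suppose next that $L$ is proper and nonabelian, with Frobenius kernel $F$. Then $J=L\cap M_2^{-1}LM_2$ is abelian and meets $F$ trivially. It is enough to braid the tail so that $M_3\notin J$ and $M_4,\dots,M_n$ do not all commute. These entries then generate $L$, and $T_{23}$ enlarges $L$ to $A_5$.

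If some entry of the tail is in $F$, move it to the third place. Should $M_4,\dots,M_n$ commute, they lie in a complement to $F$. After applying $T_{34}$ the entries $M_4,M_5$ no longer commute, and $M_3$ is still in $F$.

If no entry is in $F$, arrange that $M_3,M_4$ do not commute. The braids $1,\sigma_3,\sigma_3^2$ take $(M_3,M_4)$ to $(h_1,h_0)$, $(h_2,h_1)$, $(h_3,h_2)$, where $h_{k+1}=h_kh_{k-1}h_k^{-1}$. Complements are self-normalising in $L$, so any three consecutive $h_k$ are pairwise noncommuting. Thus at most one of the three pairs has its first entry in $J$, and at most one has its second entry commuting with $M_5$. A remaining pair is as required.

Finally suppose that the tail generates and $M_1M_2=\pm1$. Move an entry that does not commute with $M_2$ to the third place. Then $M_4,\dots,M_n$ already generate, and $T_{23}$ makes $M_1M_2$ nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem A]
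There are $\binom{n+3}3+\binom{n+2}2$ types, and the type is an invariant of equivalence. By Lemma \ref{lem:empty} it remains to prove transitivity. We use induction, starting from Lemma \ref{lem:four}(1).

For $u\ne\pm1$ the full twist on the tail realises conjugation by the centraliser of $u$. So the inductive hypothesis gives:
\begin{equation}\label{eq:framed}
\begin{gathered}
\text{the pure braids on the strands $3,\dots,n$ act transitively on}\\
\text{the generating tails in $\cC_3\times\dots\times\cC_n$ with product $u^{-1}$.}
\end{gathered}
\end{equation}
Thus each admissible left pair, taken up to conjugation, determines one orbit. By Lemma \ref{lem:tail} every orbit arises in this way. The analogue of \eqref{eq:framed} holds for the \emph{right pair} $(M_{n-1},M_n)$, with product $v\neq\pm1$.

Say that a left pair and a right pair are \emph{joined} if they occur in a tuple in which both $M_3,\dots,M_n$ and $M_1,\dots,M_{n-2}$ generate. This is so whenever there is a generating tuple in the classes of $(u,M_3,\dots,M_{n-2},v)$. We must show that, for some ordering of the classes, the admissible left pairs all lie in one component of the resulting graph. We work up to siblings.

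\emph{The case $n\geqslant6$.} Make the third and fourth classes different in $A_5$ if possible. Unless the classes are $c^6$, Lemma \ref{lem:empty} shows that pairs with different values are joined. Every row of Table \ref{tab:pairs} has at least three values, so any two left pairs have a common neighbour. For $c^6$ the right value $b$ is joined to the left values $b$ and $d$. The left value $c$ is admissible only if $\eps=+$, and then it is joined to $b$ through the type $bc^3_+$.

\emph{The case $n=5$.} There are four possibilities.

(i) The class $a$ occurs. Put it third, and choose a right pair other than $ac$ or $ad$, so that it takes all the values $b,c,d$. Triples in the classes $abc$, $abd$, $acd$ generate, and there is no condition on signs. Hence the left pairs with values in $\{b,c,d\}$ lie in one component, and so do the right pairs with these values.

If a left pair of value $a$ is admissible then the right classes are not $aa$. So there is a generating right pair with value in $\{b,c,d\}$. A triple $(u,M_3,v)$ then generates $S_3$ or $D_5$. Two conjugates of this group contain $u$. They meet in $\langle u\rangle$, and are exchanged by the centraliser of $u$. Since $M_1\notin\langle u\rangle$ we can use one that does not contain $M_1$, and this joins the two pairs.

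(ii) $\alpha=0$, $\beta\geqslant1$, $r\geqslant2$, and the classes are not $bc^4$. Put $b$ third, put a class of order five in each pair, and make the two right classes different. Both generation conditions are now automatic. Every left pair is joined to the right pair of value $a$, since the rows $ab$, $bb$, $bc$ of Table \ref{tab:pairs} all have the value $a$.

(iii) The classes are $(b,b,b,b,b)$ or $(b,b,b,b,c)$. The left values $c$ and $d$ are both joined to any right pair of value $a$. A right pair with $v$ of order five is joined to one of these two, since triples in the classes $(c,b,v)$ and $(d,b,v)$ have opposite signs. It is also joined to the left pairs of value $a$. An admissible left pair of value $b$ is joined to some right pair with $v$ of order five. For right classes $bc$ this is because both signs are available. For right classes $bb$ it is because the merged type obtained is $b^4_+$, the only nonempty one.

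(iv) The classes are $(c,c,c,c,c)$, $(c,c,c,b,c)$, $(c,c,c,c,d)$ or $(c,c,d,c,d)$. Let $\xi$ be the third class. For the left value $\xi$ the merged classes are $c^4$, $bc^3$, $c^3d$ or $cd^3$, and each of these occurs with only one sign. This must be the sign obtained by gluing a triple in $(\xi,\xi,b)$ to the right pair of value $b$. So the left value $\xi$, if admissible, is joined to the right value $b$. Now the sign of the left pair times the sign of a triple in $(u,\xi,b)$ is the same for $u$ in $b,c,d$ if $\xi=c$, and for $u$ in $c,d$ if $\xi=d$. These left values are then joined to the right value $b$ as well. This settles $c^5_-$. In the other three cases it remains only to note that the two left values other than $\xi$ are joined to the right value $a$.
\end{proof}

\section{Primitivity}\label{sn:prim}

\begin{prop}\label{prop:prim}
If $n\geqslant5$ and $X\ne\emptyset$, then $G$ is primitive on $Y$ unless the type is $c^4d_-$ or its sibling.
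\end{prop}

We again use induction on $n$. Let $H\subset G$ be the image of the pure braids on the strands $3,\dots,n$. It contains $T_{12}$ as a central element. For an admissible left pair, let $S\subset Y$ be the image of the set of tuples with this left pair and a generating tail. By \eqref{eq:framed} it is an $H$-orbit. Everything depends on choosing $S$ well.

\begin{lem}\label{lem:choice}
For the types in Proposition \ref{prop:prim}, and assuming that proposition for fewer poles, one can order the classes and choose an admissible nonabelian left pair, with $u$ of order $p\in\{3,5\}$, so that the following hold.
\begin{enumerate}
\item[(S1)] The set $S/\langle T_{12}\rangle$ is the set $W$ of the merged type, and $H$ is primitive on it.
\item[(S2)] Every other $H$-orbit in $Y$ on which $T_{12}$ has order $p$ is smaller than $S$.
\item[(S3)] Each $T_{ij}$ with $3\leqslant i<j$ has a cycle in $S$ of length prime to $p$.
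\item[(S4)] Whichever class of the tail is moved to the third place, $S$ contains a tuple in which $M_1,M_2,M_3$ generate $A_5$ and $M_3$ does not commute with $u$.
\item[(S5)] For some class of the tail the tuple in \textup{(S4)} can be chosen so that, in addition, $M_4,\dots,M_n$ do not all commute, and the classes of $M_1,M_2,M_3,uM_3$ are not $bc^2d$ or $bcd^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Our left pair will generate $A_5$ or $D_5$, so no nontrivial automorphism of $A_5$ fixes it. Then $S$ is the set of images in $A_5$ of the generating tails, and $S/\langle T_{12}\rangle$ is the set $W$ of the merged type. The merged type will contain a class of order five, so that its sets $W$ and $Y$ agree. Thus (S1) follows from Lemma \ref{lem:four}(2) or from the inductive hypothesis, provided we avoid their exceptions. When $n=5$, (S3) follows in the same way from Lemma \ref{lem:four}(3), with $u$ as the fourth entry.

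\emph{Case 1: $r\geqslant2$.} Take value $b$, so $p=3$. Put a class of order five in the left pair and another in the tail. If $\alpha\geqslant1$, put a class $a$ in the tail as well. For $n\geqslant6$ the merged type contains $b$, so it is nonempty and is not $c^4d_-$ or its sibling. For $n=5$ we must avoid the merged types $bc^3_-$, $bc^2d_+$, $b^2cd_-$ and their siblings. This is automatic if $\alpha\geqslant1$. If $\alpha=0$ we choose as follows, up to siblings:
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{type}&\beta=2,3&\beta=1&c^5_-&c^4d_+&c^3d^2_-&c^3d^2_+\\ \hline
R&bbc&bcc&ccc&ccc&ccc&cdd\\ \hline
\text{merged type}&b^3c_\pm&b^2c^2_\pm&bc^3_+&bc^3_+&bc^3_+&bcd^2_-\\ \hline
\end{array}
\]
Only $c^4d_-$ is missing from this list. So (S1) holds.

The left pair generates $A_5$ and is unique up to conjugation in $A_5$. Any tail with product $u^{-1}$ generates a group of order divisible by $15$, hence $A_5$. If the merged type has a sign then $\alpha=0$, so that sign is determined. Therefore $S$ consists of all the points with $u$ of order three, and (S2) holds.

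For (S3) with $n\geqslant6$, we look for a merged tuple in which the pair $i,j$ has a value other than $b$. By Lemma \ref{lem:empty} the value $a$ occurs unless the classes $i,j$ are $cc$ or $dd$. In that case one of the values $c,d$ occurs: the only empty types that could arise are $bc^3_-$ and $bd^3_-$, and they cannot both arise.

For (S4), suppose $M_3$ commutes with $u$. Some later entry does not normalise $\langle u\rangle$. Move it to the fourth place, apply $T_{34}^{-1}$ and restore the order. This conjugates $M_3$ by that entry, as required.

For (S5), suppose first that $R$ is not $ccc$ or $ddd$. Order the tail so that the classes after the third are not $aa$, $cc$ or $dd$, and choose $M_3$ with $uM_3$ of order two. There are noncommuting $M_4,\dots,M_n$ with product $(uM_3)^{-1}$, by Table \ref{tab:pairs} and Lemma \ref{lem:empty} (for three involutions use $D_5$). If $R=ccc$ or $ddd$ then the merged type is in row 26 or 27, where every twist has a $3$-cycle and a $5$-cycle. So there are tuples as in (S4), with $M_4,M_5$ not commuting, in which $uM_3$ has order three, and others in which it has order five. For one of the two kinds, the class $b$ does not occur exactly once among $M_1,M_2,M_3,uM_3$.

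\emph{Case 2: $r\leqslant1$.} Take $p=5$. If $r=1$, say $\gamma=1$, take the left classes to be $ac$ if $\alpha\geqslant1$ and $bc$ otherwise. If $r=0$ take them to be $bb$, $ab$ or $aa$ according as $\beta\geqslant2$, $\beta=1$ or $\beta=0$, and take value $c$; in $Y$ this accounts also for value $d$. The tail has only the classes $a$ and $b$. The merged type has exactly one class of order five, so it is nonempty and (S1) holds. For $n\geqslant6$, (S3) holds because each pair $i,j$ can take the value $a$.

Consider the points of $Y$ with $u$ of order five and a generating tail. They form a single set $S$, unless $r=1$ and $R=b^{n-2}$. In that case they form two such sets, whose merged types are $b^{n-2}c_+$ and $b^{n-2}c_-$ up to siblings. These have different sizes by \eqref{eq:deg2}, and we choose the larger. A tail with product $u^{-1}$ that does not generate lies in the normaliser $D_5$ of $\langle u\rangle$. This forces $R=a^m$ with $m\geqslant4$ even, and there are then $5^{m-1}$ such tails in $A_5$. By Frobenius' formula the total number of tails is $\frac1{60}15^m(1+3^{1-m})$, which exceeds $2\cdot5^{m-1}$. This proves (S2).

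No entry of the tail commutes with $u$. If the type is not $a^n$ then the left pair generates, which gives (S4). For (S5) keep two noncommuting entries of the tail unchanged, and move another entry to the third place. For the type $a^n$ move an entry outside $\langle M_1,M_2\rangle=D_5$ to the third place. Then $uM_3$ has order three or five, so the involutions $M_4,\dots,M_n$ do not all commute. In either case at most two of $M_1,M_2,M_3,uM_3$ have order five, so (S5) holds.
\end{proof}

We shall twice use the following observation. Let a group act transitively, and let a central element of prime order $q$ permute a system of $q$ blocks cyclically. Then the group acts on these blocks through $\IZ/q$. Consequently:
\begin{equation}\label{eq:cyclic}
\text{the group is not generated by elements having a cycle of length prime to $q$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
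Take a system of blocks of size greater than one in $Y$. Let $x\in S$ be the point given by (S5), and let $B$ be its block. We show that $B=Y$.

\emph{Step 1: $T_{12}$ preserves $B$.} By Lemma \ref{lem:twist} all the cycles of $T_{12}$ on $S$ have length $p$. So it suffices to show that the $p$-part $t$ of $T_{12}$ preserves $B$. Suppose not. Then $t$ has no fixed point in $B$. The union of the $p$ disjoint sets $t^i(B\cap S)$ is a $t$-stable block for $H$. By (S1) it is either a single cycle of $t$ or the whole of $S$. The latter is excluded by (S3) and \eqref{eq:cyclic}, so $B\cap S=\{x\}$. Now take any $y\in B$. Its stabiliser in $H$ preserves $B$, and hence fixes $x$. So $|Hy|\geqslant|S|$, and $y\in S$ by (S2). Thus $B=\{x\}$, a contradiction.

\emph{Step 2: $B$ contains $S$.} Represent $x$ by a tuple as in (S5), and put $w=M_1M_2M_3$. Since $M_3$ does not commute with $u$, the element $w$ has prime order $q$. Let $F$ be the set of generating triples in $\cC_1\times\cC_2\times\cC_3$ with product $w$. The pure braid group $P_3$ on the first three strands is transitive on $F$, and its central full twist $\Delta$ acts as conjugation by $w$. The quotient $F/\langle\Delta\rangle$ is a set $X$ with four poles.

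Appending $M_4,\dots,M_n$ gives a $P_3$-equivariant map $F\to Y$. The preimage $E$ of $B$ is a block for $P_3$, and it is stable under $T_{12}$ by Step 1. Its image in $F/\langle\Delta\rangle$ is a block, and by Lemma \ref{lem:twist} it contains a $p$-cycle of $T_{12}$. So Lemma \ref{lem:four}(2) gives
\begin{equation}\label{eq:cover}
F=\textstyle\bigcup_i\Delta^iE .
\end{equation}
By (S5) and Lemma \ref{lem:four}(3), each of $T_{12},T_{13},T_{23}$ has a cycle in $F$ of length prime to $q$. Hence $\Delta E=E$ by \eqref{eq:cyclic}, and $\Delta x\in B$.

On $Y$ the braid $\Delta$ acts as the full twist on the strands $4,\dots,n$, which lies in $H$. On merged tuples it is the twist of the pair $(u,M_3)$. By (S5) and Lemma \ref{lem:twist} it moves the image of $x$ in $S/\langle T_{12}\rangle$. So the $T_{12}$-stable block $B\cap S$ contains at least two cycles, and (S1) gives $B\supset S$. In particular $H$ preserves $B$.

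\emph{Step 3: $G$ preserves $B$.} Fix $j\geqslant3$. The braid on the tail that moves the $j$th strand to the third place turns $T_{1j},T_{2j}$ into $T_{13},T_{23}$, and respects the definition of $S$. Repeat the construction of Step 2 with a tuple given by (S4), which now lies in $B$. The proof of \eqref{eq:cover} used only (S4) and Step 1. This time $\Delta E=E$ because $H$ preserves $B$. So $E=F$, and $T_{1j},T_{2j}$ preserve $B$. These twists and $H$ generate $G$, so $B=Y$ by Theorem A.
\end{proof}

\section{The nonlinear monodromy groups}\label{sn:groups}

In this section $n\geqslant5$, the set $X$ is nonempty, and the type is not exceptional.

\begin{lem}\label{lem:two}
$G$ is generated by twists $T_{ij}$ which each have cycles of two different prime lengths on $Y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:twist}, $T_{12}$ has this property if there are admissible nonabelian left pairs with values of two different orders. We find them using Table \ref{tab:pairs} and Lemma \ref{lem:empty}.

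If the left pair contains the class $a$, we can negate $u$ at will. Then the value $b$ and a value of order five are admissible. Up to siblings this leaves the left classes $bb$, $bc$, $cd$ and $cc$.

Suppose $R$ is not a list of three equal classes. Then the values $a$ and $b$ are admissible whenever they occur, which settles $bb$, $bc$ and $cd$. For $cc$ the value $c$ is admissible unless the merged type is $bc^3_-$, $c^3d_+$ or $c^5_+$. These three cases are the exceptional types.

Suppose $R$ is a list of three equal classes. For $bb$, one of $a,b$ and one of $c,d$ is admissible. For $bc$ use the values $b,c$ if $R=aaa$, the values $a,c$ if $R=bbb$, the values $a,b$ if $R=ccc$ (here $\eps=-$), and $a$ with one of $b,d$ if $R=ddd$. For $cc$ and $cd$, if the class of $R$ also occurs in the pair then the type is $c^5_-$ or $c^4d_+$, up to siblings. We then use the values $b,c$ or $a,b$ respectively. In the one remaining case we discard $T_{12}$. It acts as a product of $T_{34},T_{35},T_{45}$, and none of these three falls under the remaining case.
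\end{proof}

\begin{prop}\label{prop:full}
$G\supset D$.
\end{prop}

\begin{proof}
By \cite[Theorem 1, Corollary 3 and Table 1]{BG}, every finite primitive group satisfies one of the following:
\begin{enumerate}
\item[(a)] each involution fixes at most $4/7$ of the points, and each element of odd prime order fixes at most $5/14$ of them;
\item[(b)] it lies in $S_m\wr S_k$ acting on $\{1,\dots,m\}^k$, with $m\geqslant5$ and $k\geqslant2$;
\item[(c)] it is $A_m$ or $S_m$ acting on $\ell$-element subsets, with $1\leqslant\ell<m/2$.
\end{enumerate}
By Proposition \ref{prop:prim} this applies to the group induced on $Y$. That group is generated by the nontrivial prime parts $g$ of the twists in Lemma \ref{lem:two}. Each such $g$ has a partner $g'$, of a different prime order, whose support is disjoint from that of $g$.

Case (a) is impossible since $4/7+5/14<1$. In case (b), primitivity forces some $g$ to permute the coordinates nontrivially, and then it fixes at most $m^{k-1}$ points. But $g'$, like any nontrivial element, moves at least $2m^{k-1}$ points. So we are in case (c).

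Suppose $\ell\geqslant2$, and name the partners so that $g'$ has odd order. Choose a letter $i$ moved by $g$. As $g'$ moves at least three letters, it moves some $j$ with $j\neq gi$ and $g'j\neq i$. A subset containing $i,j$ and omitting $gi,g'j$ is moved by both $g$ and $g'$, a contradiction. Hence $\ell=1$ and the group contains $A_N$. Since $N\geqslant2+3$, Lemma \ref{lem:wreath} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to compute $\psi(T_{12})$ for every ordering of the classes. It equals $\psi(t)$, where $t=T_{12}^{15}$ satisfies $t^2=1$. The second component of $\psi(t)$ is the parity of the number of $2$-cycles of $t$ on $Y$. The first is the product, over the fixed points $Zx$ of $t$ in $Y$, of the elements $z\in Z$ with $tx=zx$. Only points of value $a$ contribute. We normalise the image of $u$ to be $(12)(34)$, and let $V$ be its centraliser in $A_5$.

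For nonabelian $L$, let $\nu_L$ be the number of conjugacy classes of tuples in $A_5$ with classes $(a,R)$ and product $1$ that generate a copy of $L$. The outer automorphism acts freely on these classes unless $L=S_3$, so $\nu_{A_5}$ is even when $R$ has no class of order five. Let $L$ be dihedral of order $2q$. Then $\nu_L=0$ unless $(a,R)$ consists of an even number $i$ of involutions and $k$ classes of order $q$. In that case $\nu_L=q^{i-2}2^{k-1}$ if $k\geqslant1$, and $\nu_L=(q^{i-2}-1)/2$ if $k=0$. Hence
\begin{equation}\label{eq:odd}
\nu_L\text{ is odd}\iff n\text{ is even and $R=a^{n-3}\xi$ with $\xi$ of order $q$.}
\end{equation}

\emph{Points where both sides are nonabelian.} A class of left pairs and a class of tails can be glued in $|V|=4$ ways, which form two $2$-cycles of $t$. If $\alpha=0$ these two cycles have opposite signs, since conjugation by $V\setminus\langle u\rangle$ negates $u$ in $\Ga$. A gluing fails to generate only if both sides generate the same proper subgroup. This removes both cycles if both sides generate copies of $A_4$, and one cycle if they generate isomorphic dihedral groups.

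Let $r>0$, so that $Y=W$. If $\alpha\geqslant1$, the number of $2$-cycles is therefore odd exactly when the left pair generates $D_5$ and $\nu_{D_5}$ is odd. By \eqref{eq:odd} this gives case (1) of the theorem. If $\alpha=0$, the number of $2$-cycles is a multiple of $\sum\nu_L$. Now $4\sum\nu_L$ is the number of tails in $A_5$ with product $u$. By Frobenius' formula this is divisible by $16$: there are at least three classes, each of size divisible by four, and only characters of odd degree are nonzero at $u$. So the number of $2$-cycles is even.

Let $r=0$. Leave aside for the moment the gluings of $S_3$ with $S_3$. On the other pairs of classes $\varphi$ acts freely. If $\alpha\geqslant1$, each $\varphi$-orbit gives two $2$-cycles in $Y$ or none. If $\alpha=0$ there are two classes of left pairs, and we get $\nu_{A_5}$ cycles in $Y$. In both cases the total is even.

Now suppose the left classes are $ab$, and the two sides generate the two copies of $S_3$ that contain $u$. These are centralised by $(12)$ and by $(34)$. So $t$ acts on the tuple in $A_5$ as conjugation by a transposition, and we get $\nu_{S_3}$ fixed points in $Y$. Identify $\Ga$ with $\SL_2(\IF_5)$ and $S_5$ with $\mathrm{PGL}_2(\IF_5)$. Distinct commuting involutions of $\mathrm{PGL}_2(\IF_5)$ lift to anticommuting matrices, so $z=\varphi\eta$ at each of these points. By \eqref{eq:odd} the product is nontrivial exactly in case (2).

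\emph{Points where the left pair is abelian.} Here the left pair generates $V$, and $z$ negates $M_1$ and $M_2$. There are $2(\nu_{A_5}+\nu_{D_5}+\nu_{S_3})$ such points in $W$. If $r>0$ the product is trivial. If $r=0$ there are half as many points in $Y$, and their number has the parity of $\nu_{S_3}$. By \eqref{eq:odd} it is odd exactly for the type $a^{n-1}b$ with $n$ even. As the two classes $a$ vary, the elements $z$ then generate $\Si$.

\emph{Points where the tail is abelian.} Here $R=a^{n-2}$ and the tail lies in $V$. The left pair is unique up to conjugation, and we fix it. The element $z\in\Si$ negates those entries of the tail which differ from $\pm u$. Exchanging the two elements of $V\setminus\langle u\rangle$ preserves $z$ and pairs off the tails with $z\neq1$. So the product is trivial if $r>0$. If $r=0$ the type is $a^{n-1}b$, and paired tails give the same point of $Y$. The number of points at which a given entry is negated is then the number of $(n-3)$-tuples in $V\setminus\{1\}$ with a given nontrivial product. This is $(3^{n-3}-(-1)^{n-3})/4$, which is even for odd $n$. For even $n$ the contribution lies in $\Si$, which we have already obtained. This gives case (3), and there are no other contributions.
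\end{proof}

\section{The exceptional solutions}\label{sn:exc}

\begin{proof}[Proof of Theorem C]
The degrees come from \eqref{eq:deg2}. Reorder and change signs so that $\cC_1=\dots=\cC_{n-1}$ is the class of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in $\Ga\cong\SL_2(\IF_5)$. The whole braid group $B_{n-1}$ then acts on $X$. A left pair of value $b$ is conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. It satisfies $M_1M_2M_1=M_2M_1M_2$, so $\sigma_1^3$ fixes it. A left pair of value $d$ has $M_1=M_2$, so $\sigma_1$ fixes it. Counting merged tuples, the numbers of points with these values are:
\[
\begin{array}{|c|c|c|c|}\hline
\text{type}&|X|&\text{value }b&\text{value }d\\ \hline
bc^4_+&9&3\cdot2&3\\
c^4d_-&12&3\cdot3&2\\
c^6_-&40&3\cdot9&12\\ \hline
\end{array}
\]
At most one point is left over, and $\sigma_1$ must fix it. So $\sigma_i^3$ acts trivially for all $i\leqslant n-2$, and $\sigma_i$ acts as the pure braid $\sigma_i^4$. The full twist acts trivially too. Hence $G$ is a quotient of $B_{n-1}$ in which the $\sigma_i^3$ and the full twist are trivial.

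By Coxeter \cite{Cox}, the quotients of $B_4$ and $B_5$ by the relations $\sigma_i^3=1$ have orders $648$ and $155520$. They are the reflection groups $G_{25}$ and $G_{32}$ of \cite{ST}. Their centres, of orders $3$ and $6$, are generated by the full twist, and the central quotients are $3^2{:}\SL_2(3)$ and $\PSp_4(3)$. The second group is simple, which settles $c^6_-$. Every proper quotient of the first has order dividing $24$. In a transitive action of such a quotient the degree cannot be $9$, and if it is $12$ then elements of order three have no fixed points. Since $\sigma_1$ has fixed points, $G$ is the whole Hessian group.
\end{proof}

\begin{rmk}
The numbers $9$, $12$ and $40$ are also the lengths of the three one-parameter families of finite orbits with five or six poles described in \cite{BM}. For $n=4$, the three families in Theorem B specialise to rows 28, 44, 45, 49 and 52 of \cite[Table 1]{B}. The group orders listed there agree with the description in Theorem B.
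\end{rmk}

Table \ref{tab:five} lists the $75$ solutions with five poles, up to siblings. Each letter $\xi$ stands independently for $c$ or $d$. The degree is written as $|Z|\cdot N$, or as $N$ when $Z$ is trivial. The two starred entries have the Hessian group. For all the others $G=Z^{N-1}\rtimes A_N$.

\begin{table}[ht]
\[
\begin{array}{|c|c||c|c||c|c|c|}\hline
\text{Type}&\text{Degree}&\text{Type}&\text{Degree}&\text{Type}&\text{Degree }(+)&\text{Degree }(-)\\ \hline
a^5&32\cdot96&ab^4&2\cdot288&b^5&2\cdot126&2\cdot216\\
a^4b&16\cdot135&ab^3\xi&400&b^4c&225&300\\
a^4\xi&8\cdot150&ab^2\xi\xi&240&b^3c^2&105&220\\
a^3b^2&8\cdot180&ab\xi\xi\xi&144&b^3cd&205&120\\
a^3b\xi&4\cdot225&ac^4&64&b^2c^3&45&144\\
a^3c^2&4\cdot120&ac^3d&96&b^2c^2d&105&84\\
a^3cd&4\cdot145&ac^2d^2&80&bc^4&9^*&108\\
a^2b^3&4\cdot234&&&bc^3d&81&36\\
a^2b^2\xi&2\cdot300&&&bc^2d^2&45&72\\
a^2b\xi\xi&2\cdot180&&&c^5&\text{none}&96\\
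a^2c^3&2\cdot120&&&c^4d&45&12^*\\
a^2c^2d&2\cdot100&&&c^3d^2&30&40\\ \hline
\end{array}
\]
\caption{The icosahedral solutions of the two-variable Garnier system.}\label{tab:five}
\end{table}

\end{document}
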